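\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{GPthm}{Gieseker-Petri Theorem}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{A Short Tropical Proof of the Gieseker-Petri Theorem for Pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baratham, Jensen, Mata, Nguyen and Parekh showed that if $D$ has positive rank on a generic chain of loops, then $K-2D$ is not equivalent to an effective divisor. We give a short proof from the definitions, by representing $2D$ as the sum of the two divisors obtained from $D$ by reducing at opposite ends of the chain.
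\end{abstract}

\maketitle

\section{Introduction}

The linear series of degree $d$ and rank $r$ on a smooth projective curve $X$ form a scheme $\mathcal{G}^r_d(X)$. For general $X$, its dimension was determined by Griffiths and Harris \cite{GH}, and its local structure by Gieseker.

\begin{GPthm} \cite{Gieseker}
The scheme $\mathcal{G}^r_d(X)$ of a general curve $X$ is smooth.
\end{GPthm}

Other proofs were found by Eisenbud and Harris \cite{EH} and by Lazarsfeld \cite{Laz}. The tropical approach to such questions rests on the divisor theory of Baker and Norine \cite{BN} and on Baker's Specialization Lemma \cite{Baker}. Cools, Draisma, Payne and Robeva \cite{CDPR} used it to recover the theorem of Griffiths and Harris from the chain of loops $\Gamma_g$ shown in Figure \ref{TheGraph}. This metric graph has vertices $v_0,\ldots,v_g$, with $v_{k-1}$ joined to $v_k$ by two edges, of lengths $\ell_k$ and $m_k$. Baratham, Jensen, Mata, Nguyen and Parekh \cite{BJMNP} then deduced the case $r=1$ of the Gieseker-Petri Theorem from a statement about divisors on the same graph. Our purpose is to give a simpler proof of that statement, in the following form.

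\begin{theorem}
\label{mainthm}
Let $g \geq 1$, and suppose that no $\ell_k/m_k$ is a ratio of two positive integers with sum at most $g-1$. If $D$ is a divisor of positive rank on $\Gamma_g$, then $K_{\Gamma_g}-2D$ is not equivalent to an effective divisor.
\end{theorem}

\begin{figure}[!h]
\centering
\begin{tikzpicture}
\foreach \x in {0,2,5,8}{
  \draw (\x,0) to[out=80,in=100,looseness=1.4] (\x+2,0);
  \draw (\x,0) to[out=-35,in=-145] (\x+2,0);
}
\foreach \x/\n in {0/0,2/1,4/2,5/{k-1},7/k,8/{g-1},10/g}{
  \fill (\x,0) circle (1.6pt);
  \node at (\x,-0.5) {$v_{\n}$};
}
\node at (4.5,0) {$\cdots$};
\node at (7.5,0) {$\cdots$};
\node at (6,1.1) {$\ell_k$};
\node at (6,-0.1) {$m_k$};
\end{tikzpicture}
\caption{The chain of loops $\Gamma_g$}
\label{TheGraph}
\end{figure}

This contains \cite[Theorem 1.1]{BJMNP}, which reaches the same conclusion after excluding all sums up to $2g-2$. The proof there is an induction on $g$. It starts from the classification of positive-rank divisors by lingering lattice paths \cite{CDPR}, derives a series of constraints on slopes and chips, and ends with a case analysis in which loops are sorted into types and deleted singly or in pairs.

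We avoid all of these steps by using two different representatives of $D$. Push the chips of $D$ to the left to get a divisor $A$, and to the right to get a divisor $B$. A single equation between two slopes shows that $A+B$ has a chip on every loop, even after the left vertex of that loop is removed (Proposition \ref{TwoEnds}). No effective canonical divisor has this property (Lemma \ref{Canonical}), and the theorem follows. The argument needs neither a classification of special divisors nor the Riemann-Roch Theorem, and everything it uses is proved below.

The closest earlier work is that of Jensen and Payne \cite{JP}, who proved the Gieseker-Petri Theorem in all ranks for curves whose skeleton is a generic chain of loops with bridges. Their theorem is about linear series on a curve rather than divisors on the graph, and its proof uses tropical independence and nonarchimedean analytic geometry. We borrow from them the strategy of producing a canonical divisor of impossible shape, along with Lemma \ref{Canonical}, which they deduce from tropical Riemann-Roch. They also patch together piecewise linear functions, as we do in a very simple way. For the so-called vertex avoiding classes of rank one, $A$ and $B$ are the distinguished representatives studied in \cite{CJP, JP} by means of lattice paths and tableaux, and Proposition \ref{TwoEnds} can also be extracted from the computation in \cite[Example 2.1]{CDPR}. Our contribution is a direct proof of that proposition for every divisor of positive rank, and the observation that this is all Theorem \ref{mainthm} requires. For arbitrary edge lengths, the ranks of the multiples of $D$ can be computed by an algorithm of Jensen and Lehmann \cite{JL}, based on Pflueger's classification \cite{Pflueger}.

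Section 2 fixes notation, recalls the application to curves, and proves two standard facts about reduced divisors. Section 3 contains the proof of Theorem \ref{mainthm}.

\section{Preliminaries}

The material in this section is well known, and our conventions are those of \cite{CDPR, BJMNP}.

\subsection{Divisors and Equivalence}
\label{Sliding}

A \textit{divisor} on $\Gamma_g$ is a finite sum $D=\sum D(p)\,p$ of points with integer coefficients, thought of as $D(p)$ \textit{chips} at each point $p$. Its \textit{degree} is $\sum D(p)$, and it is \textit{effective} if no coefficient is negative. If $\psi$ is a continuous piecewise linear function with integer slopes, then $\ddiv(\psi)$ is the divisor of degree zero whose coefficient at $p$ is the sum of the incoming slopes of $\psi$ at $p$. Divisors that differ by some $\ddiv(\psi)$ are \textit{equivalent}, written $D\sim D'$.

We need only one kind of equivalence: \textit{two chips on a loop may slide around it by equal distances in opposite directions}. Explicitly, let $x,y,z$ be points of a loop with $z\neq x,y$. Let $I$ be the closed arc from $x$ to $y$ that avoids $z$ (a point if $x=y$), and let $\epsilon$ be the distance from $z$ to $I$. Define $\psi(p)=\min\{\epsilon,\operatorname{dist}(p,I)\}$ on the loop, and extend it by a constant on each side of the loop. Adding $\ddiv(\psi)$ slides chips at $x$ and $y$ a distance $\epsilon$ away from $I$, so that one of them lands on $z$.

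\subsection{Ranks of Divisors and Specialization}

A divisor $D$ has \textit{positive rank} if $D-p$ is equivalent to an effective divisor for every point $p$. The \textit{canonical divisor} has coefficient $\operatorname{valence}(p)-2$ at $p$, so
$$ K_{\Gamma_g}=2v_1+\cdots+2v_{g-1}. $$

For completeness, we recall from \cite[Proposition 2.2]{BJMNP} how Theorem \ref{mainthm} applies to curves. Nothing later depends on this.

\begin{corollary}
Let $X$ be the geometric generic fiber of a strongly semistable regular model over a complete discrete valuation ring with algebraically closed residue field. Suppose that $X$ has genus $g$ and that the special fiber has dual metric graph $\Gamma_g$, with edge lengths as in Theorem \ref{mainthm}. Then $\mathcal{G}^1_d(X)$ is smooth.
\end{corollary}

\begin{proof}
By \cite{Baker}, there is a homomorphism $\Pic(X)\to\Pic(\Gamma_g)$ that takes effective classes to effective classes, classes of positive rank to classes of positive rank, and $K_X$ to $K_{\Gamma_g}$. If $W\subset H^0(X,L)$ is a pencil with base divisor $Z$, then $L-Z$ has positive rank, so Theorem \ref{mainthm} gives $H^0(X,K_X-2L+2Z)=0$. The basepoint-free pencil trick \cite[p.~126]{ACGH} identifies the kernel of $W\otimes H^0(X,K_X-L)\to H^0(X,K_X)$ with the subspace $H^0(X,K_X-2L+Z)$. This map is therefore injective, which implies smoothness at $W$ by \cite[Proposition IV.4.1]{ACGH}.
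\end{proof}

\subsection{Reduced Divisors}

Write $\bar\gamma_j$ for the $j$th loop, and set
$$ \gamma_j=\bar\gamma_j\setminus\{v_{j-1}\}, \qquad \gamma_j'=\bar\gamma_j\setminus\{v_j\}. $$
In either case we call the deleted vertex the \textit{puncture}. For $0\leq n\leq g$, the complement of $v_n$ in $\Gamma_g$ is the disjoint union of the \textit{cells}
$$ \gamma_1',\ldots,\gamma_n',\ \gamma_{n+1},\ldots,\gamma_g. $$

\begin{definition}
A divisor is \textit{$v_n$-reduced} if it is effective away from $v_n$ and has at most one chip on each of these cells.
\end{definition}

This agrees with the usual notion \cite[Example 2.6]{CDPR}. We use only the following two properties. The proof of the second is the familiar burning argument.

\begin{lemma}
\label{Reduced}
Let $0\leq n\leq g$.
\begin{enumerate}
\item Every effective divisor is equivalent to an effective $v_n$-reduced divisor.
\item If a $v_n$-reduced divisor $F$ is equivalent to an effective divisor, then $F(v_n)\geq 0$.
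\end{enumerate}
\end{lemma}

\begin{proof}
(1) Treat the cells in turn, from the ends of the chain towards $v_n$. As long as a cell holds at least two chips, slide two of them until one reaches the puncture. This does not disturb the cells already treated.

(2) Suppose that $F+\ddiv(\psi)$ is effective, and let $M$ be the set where $\psi$ attains its minimum. At a point $p\in M$ every incoming slope is at most $0$, and it is at most $-1$ along each direction that leaves $M$. Hence $F(p)$ is at least the number of directions leaving $M$ at $p$. In particular, we are done if $v_n\in M$.

If $v_n\notin M$, then among the cells that meet $M$ choose one whose puncture is nearest to $v_n$. This puncture is not in $M$. Walking from it both ways around the loop until we hit $M$, we find two directions that leave $M$ at points of the cell. So $F$ has at least two chips on the cell, a contradiction.
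\end{proof}

\section{Combinatorial Arguments}

We first prove two statements that hold for arbitrary edge lengths, and then combine them.

\subsection{Cells Without Chips}

The first statement is due to Jensen and Payne \cite[Section 4]{JP}, for the chain with bridges. Here a reflection in each loop takes the place of Riemann-Roch.

\begin{lemma}
\label{Canonical}
If $C$ is an effective divisor equivalent to $K_{\Gamma_g}$, then one of the cells $\gamma_1,\ldots,\gamma_g$ contains no chip of $C$.
\end{lemma}

\begin{proof}
Suppose that $C$ has a chip at $x_j\in\gamma_j$ for every $j$. Let $y_j\in\gamma_j$ be the image of $x_j$ under the reflection of $\bar\gamma_j$ that fixes $v_{j-1}$. Sliding gives $2v_{j-1}\sim x_j+y_j$, and summing over $j$ gives
$$ C-(x_1+\cdots+x_g)\ \sim\ y_1+\cdots+y_g-2v_0. $$
The left side is effective, while the right side is $v_0$-reduced and negative at $v_0$. This contradicts Lemma \ref{Reduced}(2).
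\end{proof}

The second says that the two extreme representatives of a divisor of positive rank can miss the same cell only if its edge lengths are special.

\begin{proposition}
\label{TwoEnds}
Let $D$ be a divisor of positive rank, and let $A$ and $B$ be effective divisors equivalent to $D$ that are $v_0$-reduced and $v_g$-reduced, respectively. If neither $A$ nor $B$ has a chip on $\gamma_k$, then $\ell_k/m_k$ is a ratio of two positive integers with sum at most $\deg D$.
\end{proposition}

\begin{proof}
Write $B=A+\ddiv(\psi)$. Since $\ddiv(\psi)$ vanishes on $\gamma_k$, the function $\psi$ is linear on both edges from $v_{k-1}$ to $v_k$. Its slopes $s$ and $t$ along them are integers satisfying
\begin{equation}
\label{Slopes}
s\,\ell_k=\psi(v_k)-\psi(v_{k-1})=t\,m_k.
\end{equation}
Let $\varphi$ be equal to $\psi$ on the first $k$ loops and to the constant $\psi(v_k)$ on the others, and put $F=A+\ddiv(\varphi)$. As $v_k\in\gamma_k$, we have $A(v_k)=0$, and so
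$$ F(p)=\begin{cases}
B(p) & \text{if } p\in\gamma_1'\cup\cdots\cup\gamma_k',\\
s+t & \text{if } p=v_k,\\
A(p) & \text{if } p\in\gamma_{k+1}\cup\cdots\cup\gamma_g.
\end{cases} $$
Thus $F-v_k$ is $v_k$-reduced. It is equivalent to an effective divisor because $D$ has positive rank, so $s+t\geq 1$ by Lemma \ref{Reduced}(2). The other coefficients of $F$ are nonnegative, so $s+t\leq\deg D$. By \eqref{Slopes}, $s$ and $t$ have the same sign. Hence both are positive, and $\ell_k/m_k=t/s$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Suppose that $D$ has positive rank and that $K_{\Gamma_g}-2D\sim E$ with $E$ effective. Comparing degrees gives $\deg D\leq g-1$. Since $D$ is equivalent to an effective divisor, Lemma \ref{Reduced}(1) provides an effective $v_0$-reduced divisor $A\sim D$ and an effective $v_g$-reduced divisor $B\sim D$. Then $A+B+E$ is effective and equivalent to $K_{\Gamma_g}$, so by Lemma \ref{Canonical} some cell $\gamma_k$ contains no chip of $A$ or $B$. By Proposition \ref{TwoEnds}, $\ell_k/m_k$ is a ratio of two positive integers with sum at most $g-1$, contrary to hypothesis.
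\end{proof}

\end{document}
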